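\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{proc}[theorem]{Procedure}
\newcommand{\apx}{\textbf{(*)}\ }
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}
\title{Isomorphism Testing for $H$-graphs with One Cycle in Single-Exponential FPT Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Isomorphism Testing for $H$-graphs with One Cycle}
\institute{}
\maketitle

\begin{abstract}
An $H$-graph is an intersection graph of connected subgraphs of a subdivision of a graph~$H$. For connected $H$, isomorphism of $H$-graphs is known to be in FPT if $H$ is a tree, and GI-complete if $H$ has two cycles. We settle the remaining case. If $H$ has at most one cycle and $\ell$ leaves, then isomorphism of $H$-graphs can be decided in time $2^{O(\ell)}n^{O(1)}$, with neither $H$ nor a representation given. This completes the complexity dichotomy for $H$-graphs and gives a single-exponential algorithm for chordal graphs of leafage~$\ell$. A bound of $2^{o(\ell)}n^{O(1)}$, even for stars, would improve on Luks's algorithm for hypergraph isomorphism. The proof combines a canonical decomposition derived from the Weisfeiler--Leman colouring with a Luks-type recursion on sets of cosets.
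\end{abstract}

\section{Introduction}

An \emph{isomorphism} between two graphs is a bijection of their vertex sets that preserves adjacency and non-adjacency. Its existence can be decided in quasipolynomial time~\cite{Babai}, and a recent preprint gives the bound $n^{O(\log n)}$~\cite{HJ}. Polynomial time is known for many special classes. Other classes are \emph{GI-complete}, meaning that the problem on them is polynomial-time equivalent to the general one.

A problem with a parameter $\ell$ is in \emph{FPT} if it can be solved in time $f(\ell)\,n^{O(1)}$ for a computable function~$f$. The time is \emph{single-exponential} if $f(\ell)=2^{O(\ell)}$.

Bir\'o, Hujter and Tuza~\cite{BHT} defined an \emph{$H$-graph} to be an intersection graph of connected subgraphs of a subdivision of~$H$. An edge gives the interval graphs and a cycle gives the circular-arc graphs. Both classes have polynomial isomorphism tests~\cite{LB,Kr}. As $T$ ranges over all trees, the $T$-graphs are the chordal graphs, which are GI-complete~\cite{LB}. The \emph{leafage} of a chordal graph is the least number of leaves of a suitable~$T$.

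A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Hlin\v{e}n\'y~\cite{AH}, extending their result for stars~\cite{AHstar}, proved that isomorphism of $T$-graphs is in FPT. Arvind, Nedela, Ponomarenko and Zeman~\cite{ANPZ} proved this independently. For leafage $\ell$, the first algorithm uses subgroup indices bounded by the factorial of a quadratic function of~$\ell$. The second has $f(\ell)$ polynomial in $(\ell2^\ell)!$. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Zeman~\cite{AZ} showed GI-completeness for every connected $H$ with two cycles. For unicyclic $H$ they gave an FPT algorithm for \emph{proper} $H$-graphs, where no representing subgraph properly contains another. The general unicyclic case is raised in~\cite{AH}, and \cite{ANPZ} asks whether it is polynomial for a fixed number of leaves.

\paragraph{\textbf{New contribution.}}
We show that if $H$ is connected and has at most one cycle and $\ell$ leaves, then isomorphism of $H$-graphs can be decided in time $2^{O(\ell)}n^{O(1)}$ (Theorem~\ref{thm:main}). This answers the question of~\cite{ANPZ}, and improves the theorem of~\cite{AH} in both the graph class and the running time. No representation is needed. This matters because recognition was left open in~\cite{lollipop} for all unicyclic $H$ other than a cycle and a cycle with one pendant edge.

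Informally, we cut the graph into parts in an isomorphism-invariant way, and describe the edges between the parts by auxiliary rooted trees (Section~\ref{sec:decom}). These trees may be large, but only the at most $O(\ell)$ children of a root can be permuted freely. We then match the parts of two graphs under the symmetries of these trees (Section~\ref{sec:groups}), and apply this recursively (Section~\ref{sec:main}).

Several ideas come from earlier work. Grouping neighbourhoods by size to exploit bounded antichains is from~\cite{AHstar,AH}. Stable colourings were applied to chordal graphs in~\cite{ANPZ} and proposed for circular-arc graphs in~\cite{NPZ}. Complementing edges between colour classes to disconnect a graph is used in~\cite{GNrw}. Section~\ref{sec:groups} adapts Luks's recursion~\cite{Luks82}, the dynamic programming for hypergraphs of~\cite{Luks99,ADKT}, and the treatment of sets of cosets by Schweitzer and Wiebking~\cite{SW}. We cannot simply quote~\cite{SW}, since our groups have orbits of unbounded size.

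The proofs of statements labelled \apx are given in full in the Appendix.

\section{Structure and decomposition of $H$-graphs}\label{sec:decom}

In this section $H$ is connected and has at most one cycle and at most $\ell$ leaves, and $G=(V,E)$ is an $H$-graph on $n$ vertices. Induced subgraphs of $G$ are again $H$-graphs. We write $N[v]$ for the closed neighbourhood of~$v$.

\paragraph{\textbf{Structure of representations.}}
After attaching a cycle if necessary, $H$ has exactly one cycle~$C$. We view $H$ as a topological space and fix a representation of $G$ by compact connected sets $R_v\subseteq H$. It is used only in proofs.

The \emph{nodes} of $H$ are its points of degree other than two, or one arbitrary point if $H=C$. They cut $H$ into open \emph{segments}. There are at most $h:=2\ell+1$ nodes and at most $h$ segments. A vertex $v$ is \emph{grounded} if $R_v$ meets $C$, and \emph{pendant} otherwise. A grounded vertex has an \emph{arc} $R_v\cap C$ and a \emph{gap} $C\setminus R_v$. We often identify $v$ with~$R_v$.

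\begin{lemma}\label{lem:basic}\apx
\begin{enumerate}
\item[(a)] Two grounded vertices are adjacent if and only if their arcs meet.
\item[(b)] The pendant vertices can be divided into $\ell$ chains, within each of which the sets of grounded neighbours are nested.
\item[(c)] An induced subgraph containing a pendant vertex has a simplicial vertex, that is, one whose neighbours form a clique.
\item[(d)] Two vertices with three pairwise non-adjacent common neighbours are adjacent.
\end{enumerate}
\end{lemma}

\paragraph{\textbf{Towers and splittings.}}
A \emph{tower of width $t$} is a rooted tree whose root has at most $t$ children, together with a connected graph of maximum degree at most $26$ on the children of every other inner node.

A \emph{splitting of width $t$} of $G$ is a partition of $V$ into at least two parts, together with a list of towers of width~$t$. Every leaf $a$ is \emph{marked} with a pair $(P_a,Q_a)$ of subsets of $V$, and we require:
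\begin{enumerate}
\item[(S)] Vertices $u,v$ in different parts are adjacent if and only if $(u,v)$ or $(v,u)$ lies in $P_a\times Q_a$ for some leaf~$a$.
\end{enumerate}
A rule producing splittings is \emph{canonical} if every isomorphism $G\to G'$ maps parts to parts and induces, for each $i$, an isomorphism between the $i$-th towers that carries marks to marks.

\begin{theorem}\label{thm:split}
There is an absolute constant $c$ such that a canonical splitting of width $t=ch$ of an $H$-graph with $n\ge2$ vertices can be computed in time $n^{O(1)}$. The algorithm needs only $G$ and $\ell$, and the exponent does not depend on~$\ell$.
\end{theorem}

For an illustration, suppose that $G$ is a $T$-graph for a tree $T$ with $\ell$ leaves. If $G$ is disconnected or complete, split it into components or single vertices. Otherwise delete all simplicial vertices, round after round, until a clique $D$ remains. It is nonempty, since each round preserves connectivity and keeps the middle vertex of every induced three-vertex path. Root $T$ at a common point of~$D$. As in Lemma~\ref{lem:basic}(b), the sets $N[v]\cap D$ for $v\notin D$ form $\ell$ chains, so there are at most $\ell$ of each size. Take the parts $D$ and $V\setminus D$, and one tower for each size. It has a leaf for each such set $Q$, marked with $(\{v\notin D:N[v]\cap D=Q\},Q)$.

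The rest of this section deals with the cycle, which destroys this bound on antichains.

\paragraph{\textbf{Colour classes and their pairs.}}
Fix a sufficiently large absolute constant $k$, and then $c$ sufficiently large in terms of~$k$. Colour the tuples of at most $k$ vertices by the $k$-dimensional Weisfeiler--Leman algorithm. This takes polynomial time, and the colours have linearly ordered, isomorphism-invariant names. A \emph{class} is a colour class of vertices. A relation is \emph{definable} if it is a union of colour classes of tuples.

We use two standard properties of this colouring, which follow from its description by counting logic~\cite{CFI}. Definable relations are closed under first-order definitions with counting quantifiers and at most $k$ variables, and hence under transitive closure. Each coordinate of a uniformly random tuple of a given colour is uniformly distributed on a class.

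A \emph{family} is the set of members of a definable partition of a class. We handle members through representatives. Thus the members have equal size, and a definable property of one member holds for all. A definable graph on a family is regular, and its components again form a family. We refer to these facts as \emph{homogeneity}.

A subset of a class or family is \emph{negligible} if it is an $O(h/t)$ fraction of it, with an absolute implied constant. Negligible sets need not be definable. The union bound gives the following principle.

\begin{quote}
\emph{Transfer.} Given a tuple of at most $k$ vertices, and for each coordinate a negligible subset of its class, some tuple of the same colour avoids all these subsets.
\end{quote}

Consider a pair $(A,B)$ of classes, possibly with $A=B$. The \emph{trace} of $a\in A$ is $N[a]\cap B$, and traces of vertices of $B$ are defined symmetrically. Vertices of one class with equal traces are \emph{twins}, so the pair has two \emph{twin families}. Traces from one class have equal size, so nested traces are equal.

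The pair is \emph{tame} if one of its twin families carries a definable graph of maximum degree at most two with at most $t$ components. In particular, it is tame if a twin family has at most $t$ members.

The pair is a \emph{matching with $d$ blocks} if there are partitions $A=A_1\cup\dots\cup A_d$ and $B=B_1\cup\dots\cup B_d$ such that the vertices of $A_i$ have trace~$B_i$. It is a \emph{co-matching} if they have trace $B\setminus B_i$ instead. The word \emph{block} refers to $A_i$, $B_i$ or their union, according to context.

\begin{lemma}\label{lem:pairs}\apx
A pair that is not tame is a matching or a co-matching with more than $t$ blocks.
\end{lemma}

\begin{lemma}\label{lem:blocks}\apx
Let $(A,B)$ be a matching or a co-matching with more than $t$ blocks.
\begin{enumerate}
\item[(a)] In a matching, each of all but $3h$ blocks $A_i\cup B_i$ lies inside a segment. Every block has edges to at most two other blocks. In particular, neither class is a clique.
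\item[(b)] If a co-matching contains a pendant vertex then, up to exchanging $A$ and $B$, the class $A$ is a clique of grounded vertices, there are no edges between distinct $B_i$, and at most $\ell$ of the $B_i$ contain a pendant vertex.
\end{enumerate}
\end{lemma}

A non-tame pair is \emph{spread} if it is a matching, or a co-matching in which one class has no edges between its distinct blocks.

\paragraph{\textbf{Decomposing $H$-graphs.}}
Let $K$ be the union of the classes that are cliques. Let $\Psi$ be the graph on $V$ obtained from $G$ by complementing every pair of distinct vertices that meets~$K$. For a union $U$ of classes, let $\Y(U)$ be the set of components of~$\Psi[U]$.

\begin{proc}\label{proc}\rm
Every choice below takes the first candidate in the order of colours. A leaf that is a twin class $P\subseteq A$ of a pair $(A,B)$ is marked with $(P,N[P]\cap B)$.
\begin{enumerate}
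\item Call the tame pairs \emph{settled} and the others \emph{open}. For each tame pair, record the tower whose leaves are the members of the witnessing twin family, grouped by the components of the witnessing graph.
\item If no pair is open, \textbf{output} the partition into single vertices and the recorded towers. Otherwise form the graph on the classes whose edges are the open pairs. If it is disconnected, \textbf{output} the partition of $V$ given by its components, and the recorded towers.
\item If no open pair is spread, let $\Phi$ be the graph on $V$ formed by the non-edges of $G$ in open pairs. \textbf{Output} the components of $\Phi$, the recorded towers, and a one-leaf tower marked $(A,B)$ for each open pair $(A,B)$.
\item Otherwise choose an open spread pair $(A_0,B_0)$ with the least number $d_0$ of blocks, and put $U:=A_0\cup B_0$. While $|\Y(U)|>t$ and $U\ne V$, add to $U$ a class that forms an open pair with a class in~$U$.
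\item If now $|\Y(U)|>t$, then $U=V$; \textbf{output} $\Y(V)$ and a one-leaf tower marked $(K,V)$. Otherwise record a tower for $(A_0,B_0)$. Its leaves are the blocks of $A_0$, and its further levels are the successive families $\Y(U)$ of Step~4, followed by the root. Declare the pair settled and return to Step~2.
\end{enumerate}
\end{proc}

For the next three lemmas, assume that the procedure has passed Step~2. Then the open pairs connect all classes, and each class is in an open pair. By Lemma~\ref{lem:blocks}, all vertices of $K$ are grounded.

\begin{lemma}\label{lem:circle}\apx
If no open pair is spread, then $\Phi$ is disconnected.
\end{lemma}

Call $U$ \emph{uniform} if $U\not\subseteq K$ and every component of $\Psi[U]$ meets every class in~$U$. Then $\Y(U)$ can be treated as a family. The next lemma says that almost all its members occupy short stretches of~$H$.

\begin{lemma}\label{lem:zones}\apx
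Let $U$ be uniform with $|\Y(U)|>t$. Then $K\cap U$ is a clique. All but $O(h)$ members $Y\in\Y(U)$ have a \emph{zone} $Z_Y$, a closed interval inside a segment, such that:
\begin{enumerate}
\item[(a)] $Z_Y$ contains every vertex of $Y\setminus K$ and the gap of every vertex of $Y\cap K$. If $K\cap U\neq\emptyset$, then $Z_Y\subseteq C$.
\item[(b)] No zone contains another, and no point lies in more than three zones.
\end{enumerate}
\end{lemma}

Consequently, adding a class merges components only locally.

\begin{lemma}\label{lem:growth}\apx
Let $U$ be uniform with $t<|\Y(U)|\le d_0$, and let $(B,L)$ be an open pair with $B\subseteq U$ and $L\not\subseteq U$. Then $U\cup L$ is uniform. Join distinct $Y,Y'\in\Y(U)$ if $\Psi$ has a path from $Y$ to $Y'$ with one or two inner vertices, all in~$L$. This graph has maximum degree at most $26$, and its components correspond to the members of $\Y(U\cup L)$.
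\end{lemma}

\begin{proof}[of Theorem~\ref{thm:split}]
A definable graph of degree at most two on a family is generated by at most two colours of vertex pairs. So Step~1 takes polynomial time. Every return to Step~2 settles a pair, so the whole procedure is polynomial. All choices depend only on colours, so it is canonical.

We check that Step~5 records a tower. If $(A_0,B_0)$ is a matching, then $\Psi$ agrees with $G$ on $A_0\cup B_0$. By Lemma~\ref{lem:blocks}(a), the first family $\Y(U)$ consists of the components of a graph of degree at most two on the blocks. If the pair is a spread co-matching, one class has no edges between blocks and the other is a clique by Lemma~\ref{lem:basic}(d). Then $\Y(U)$ consists of the blocks themselves. In both cases $U$ is uniform and $|\Y(U)|\le d_0$. Lemma~\ref{lem:growth} supplies the graphs on all further levels, and the root has at most $t$ children.

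The marks of a recorded tower describe exactly the edges of its pair. This gives (S) in Step~2. In Step~3, an open pair has no non-edge between different parts, and there are at least two parts by Lemma~\ref{lem:circle}. In Step~5, two vertices in different components of $\Psi$ are adjacent exactly when one is in~$K$.
\qed\end{proof}

On an arbitrary input graph, the procedure checks that the open pairs are matchings or co-matchings and that its output is a splitting of width~$t$. If a check fails, it reports failure. Any output is still canonical.

\section{Group-computing tools}\label{sec:groups}

Groups act on the right. A group is given by generators, and a coset by generators and a representative. We allow a coset to be empty. We use the following published results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] {\rm\cite{FHL,Luks82}} Orbits, minimal block systems, pointwise stabilisers, and the elements of a coset with prescribed values on given points can be computed in polynomial time. A subgroup of index $q$ with a polynomial membership test can be computed, with coset representatives, in time polynomial in $q$ and the degree.
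\item[(b)] {\rm\cite{Luks82}} The isomorphisms between vertex-coloured graphs of maximum degree at most $26$ can be computed in polynomial time. In a connected such graph, all composition factors of a vertex stabiliser embed in the symmetric group $S_{26}$. This property passes to subgroups and quotients.
\item[(c)] {\rm\cite{BCP}} A primitive group of degree $b$ with this property has order $b^{O(1)}$.
\end{enumerate}
\end{theorem}

\paragraph{\textbf{Automorphism group of a forest.}}
A \emph{forest} $\F$ is a list of towers of width $t$, which we identify with its set of $N$ nodes. An isomorphism of forests maps the $i$-th tower to the $i$-th tower and preserves the trees and the graphs on children. It ignores marks. Applying Theorem~\ref{thm:known}(b) from the leaves upwards, we find in polynomial time an isomorphism between two forests, if there is one, and the group $\Gamma=\operatorname{Aut}(\F)$.

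Our algorithms follow the \emph{window recursion} of Luks. A call has a coset $\Delta\sigma\subseteq\Gamma$ and a $\Delta$-invariant window $W\subseteq\F$. There are three kinds of call.
\begin{itemize}
\item If $|W|=1$, it is a base call.
\item If $\Delta$ is intransitive on $W$, write $W=W_1\cup W_2$ with $W_1$ an orbit and $W_2=W\setminus W_1$. Recurse once on each of the two windows, with $\Delta\sigma$ or a subcoset.
\item Otherwise choose a subgroup $\Delta'<\Delta$, and recurse on $W$ with each coset of $\Delta'$ in~$\Delta\sigma$.
\end{itemize}

\begin{lemma}\label{lem:recursion}\apx
The subgroups $\Delta'$ can be chosen and computed so that the window recursion has size and running time $2^{O(t)}N^{O(1)}$.
\end{lemma}

The next theorem computes the transporter of a set in an action that is known only through the transporters of its elements.

\begin{theorem}\label{thm:sets}\apx
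Let $\Gamma$ act on a set $\Omega$, and let $X,X'\subseteq\Omega$ have at most $m$ elements each. Suppose that $T(x,y)=\{g\in\Gamma:x^g=y\}$ is given for all $x,y\in X\cup X'$. Then $\{g\in\Gamma:X^g=X'\}$ can be computed in time $2^{O(t)}(N+m)^{O(1)}$. The same bound, with $m=1$, holds for the elements of $\Gamma$ that map one colouring of $\F$ to another.
\end{theorem}

\section{Main algorithm}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an integer $\ell$ and graphs $G_1,G_2$ on $n$ vertices, runs in time $2^{O(\ell)}n^{O(1)}$ and does one of the following. It decides whether $G_1\simeq G_2$, or it correctly reports that one of the graphs is not an $H$-graph for any connected $H$ with at most one cycle and at most $\ell$ leaves.
\end{theorem}

\begin{proof}
Apply Procedure~\ref{proc} to both graphs, and recursively to the subgraphs induced by the parts, down to single vertices. A failure justifies the second answer. Otherwise we obtain two decomposition trees, with fewer than $4n$ parts in total.

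For a part $X$, let $\F(X)$ be the list of all towers in the splittings of its proper ancestors, in order. This forest has size $n^{O(1)}$. Give each $v\in X$ the label
\[
\lambda(v)=\bigl(\{a:v\in P_a\},\ \{a:v\in Q_a\}\bigr),
\]
where $a$ ranges over the leaves of $\F(X)$. Let $X,X'$ be parts of equal depth, from the same graph or from different graphs. Define $\Iso(X,X')$ to be the set of isomorphisms $\beta:\F(X)\to\F(X')$ for which some isomorphism $f$ between the subgraphs induced by $X$ and $X'$ satisfies $\lambda(f(v))=\lambda(v)^\beta$ for all $v\in X$. This set is a coset.

We compute all these cosets from the bottom up. If $|X|\ne|X'|$, the coset is empty. For single vertices, the labels are colourings of the forests, and Theorem~\ref{thm:sets} applies.

Otherwise, the children of $X$ share a forest $\F^+$, which is $\F(X)$ followed by the towers of the splitting of~$X$. If $\F^+$ is not isomorphic to the corresponding forest for $X'$, the coset is empty by canonicity. So identify the two forests by an isomorphism, and let $\Gamma=\operatorname{Aut}(\F^+)$.

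The group $\Gamma$ acts, by relabelling, on the isomorphism types of graphs whose vertices are labelled by pairs of subsets of~$\F^+$. The children of $X$ and of $X'$ give two multisets of such types. The transporters between the types are the cosets already computed for the children. Two children have the same type exactly when their transporter contains the identity. So we can turn the multisets into sets of pairs (type, multiplicity). Theorem~\ref{thm:sets} now gives the coset $M\subseteq\Gamma$ that maps the first multiset to the second.

We claim that $\Iso(X,X')$ is the restriction of $M$ to $\F(X)$. Given an element of $M$, combine the isomorphisms between the matched children into a bijection $f:X\to X'$. It respects the labels, so by (S) it also preserves adjacency between different children. Conversely, let $f$ witness $\beta\in\Iso(X,X')$. By canonicity, $f$ maps children to children and induces isomorphisms of the new towers that respect the marks. These extend $\beta$ to an element of~$M$.

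The roots have empty forests, so their coset is nonempty exactly when $G_1\simeq G_2$. We apply Theorem~\ref{thm:sets} $O(n^2)$ times, with $t=O(\ell+1)$.
\qed\end{proof}

If $\ell$ is unknown, we try $\ell=0,1,2,\dots$ until no failure occurs.

\begin{corollary}
Isomorphism of chordal graphs of leafage $\ell$ can be decided in time $2^{O(\ell)}n^{O(1)}$.
\end{corollary}

\begin{corollary}
Let $H$ be any fixed graph. Isomorphism of $H$-graphs is solvable in polynomial time if every component of $H$ has at most one cycle, and is GI-complete otherwise.
\end{corollary}

\begin{proof}
Each component of an $H$-graph is represented on one component of $H$, so we compare components pairwise by Theorem~\ref{thm:main}. The hardness is from~\cite{AZ}.
\qed\end{proof}

The dependence on $\ell$ matches the best bound we know for the following special case.

\begin{proposition}\label{prop:hyper}
Isomorphism of hypergraphs with $\ell$ vertices and $m$ edges reduces in polynomial time to isomorphism of $K_{1,\ell}$-graphs with $\ell+m+2$ vertices.
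\end{proposition}

\begin{proof}
Make the hyperedges and two new elements into a clique, and join each vertex of the hypergraph to the hyperedges containing it. The clique is the unique maximum clique, so the graph determines the hypergraph up to isomorphism. Represent the hypergraph vertices by the leaves of $K_{1,\ell}$, and each clique vertex by the centre together with the rays to its neighbours.
\qed\end{proof}

\section{Conclusions}

We have completed the dichotomy for isomorphism of $H$-graphs, with a single-exponential FPT algorithm on the whole tractable side. The polynomial factor has a large absolute exponent, which we have not tried to reduce.

We have not shown that $2^{O(\ell)}$ is optimal. In view of Babai's theorem, one would hope for time $2^{(\log\ell)^{O(1)}}n^{O(1)}$. By Proposition~\ref{prop:hyper}, this would solve an open problem on hypergraph isomorphism recorded in~\cite{GNsurvey}. Even $2^{o(\ell)}n^{O(1)}$ would improve on the bound of Luks~\cite{Luks99}. We also leave open whether Neuen's bound $(\ell+m)^{(\log\ell)^{O(1)}}$ for hypergraphs~\cite{Neuen} extends to our classes. Our algorithm does not recognise $H$-graphs, since it may also succeed on other graphs.

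\appendix

\section{Additions to Section~\ref{sec:decom}}

\begin{proof}[of Lemma~\ref{lem:basic}]
Two grounded vertices that meet in a tree hanging from $C$ both contain its root. This gives~(a).

The \emph{top} of a pendant vertex $w$ is the point of $R_w$ nearest to~$C$. A grounded vertex is adjacent to $w$ exactly when it contains this top. Every top lies on one of at most $\ell$ paths from $C$ to a leaf, which gives~(b). For (c), take a pendant vertex of the subgraph whose top is farthest from~$C$. All its neighbours in the subgraph contain that top.

For (d), an induced $K_{2,3}$ has no simplicial vertex, so it is grounded. The disjoint arcs of the side of size two leave two open arcs of $C$ uncovered. Each common neighbour contains one of these, so two of the three are adjacent.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:pairs}]
Let $(A,B)$ be a pair that is not tame. Both twin families have more than $t$ members. If $A\cup B$ contains a pendant vertex, use Lemma~\ref{lem:basic}(c) and homogeneity to name the classes so that every vertex of $B$ is simplicial in $G[A\cup B]$.

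Call the twin classes of $B$ \emph{points}, and let $p$ be their number. Regard the distinct traces of vertices of $A$ as \emph{sets} of points. All sets have the same size $r$, with $0<r<p$. Since traces from $B$ are never properly nested,
\begin{equation}\label{eq:sep}
\text{for distinct points $x,y$, some set contains $x$ but not $y$.}
\end{equation}
If $r=1$ or $r=p-1$, we have a matching or a co-matching. We assume $2\le r\le p-2$ and show that the pair is tame after all.

\smallskip\noindent\emph{Step 1. Apart from at most $5h$ exceptional points, the points have a cyclic order in which every set is an interval.}
Choose a representative vertex of each point. If $A\cup B$ is grounded, the arcs of the representatives are not nested, by~\eqref{eq:sep}. Order them by their starting points. Those inside the gap of a vertex of $A$ form an interval, and so do the others.

Now let $B$ be simplicial. Then $A\ne B$, for otherwise $G[A]$ is a disjoint union of cliques and $r=1$. Adjacent simplicial vertices are twins, so the representatives are pairwise disjoint. Those inside segments of $C$ have the required cyclic order, and at most $h$ contain a node. It remains to count those in segments off~$C$. If $A$ is grounded, there are at most $\ell$, by Lemma~\ref{lem:basic}(b).

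Otherwise $G[A]$ has a simplicial vertex, so by homogeneity it is a disjoint union of cliques. Each component of $G[A\cup B]$ contains exactly one of these cliques. It also contains at least three points, by $r\ge2$ and~\eqref{eq:sep}. Suppose that representatives $x,y,z$ of one component lie in this order in a segment. By~\eqref{eq:sep}, the clique has a vertex meeting $x$ but not $y$, and a vertex meeting $z$ but not~$y$. Together they connect $x$ to $z$ while avoiding~$y$. This is impossible if the segment is off $C$, or if the whole component lies inside it.

Hence every component contains a node, so a segment meets at most two components. A segment off $C$ therefore holds at most four representatives. This completes Step~1.

\smallskip\noindent\emph{Step 2. Any four sets are intervals in some cyclic order of all the points.}
Take four vertices of $A$ defining the sets, and one vertex of $B$ from each nonempty cell of their Venn diagram. By transfer, there is a tuple of the same colour whose vertices in $B$ avoid the exceptional points. It has the same adjacency pattern, so Step~1 orders the cells cyclically with each of the four sets an interval. Replace each cell by its points in any order.

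\smallskip\noindent\emph{Step 3. The pair is tame.}
Steps 1 and 2 and property~\eqref{eq:sep} survive complementing all the sets, so assume $2\le r\le p/2$. Two intervals $M,M'$ of length $r$ whose starting points are at cyclic distance $s$ satisfy $|M\setminus M'|=\min(s,r)$. Join two sets if $|M\setminus M'|=1$. This is a definable graph on the twin family of~$A$. Step~2, applied to a set and three supposed neighbours, shows that its degree is at most two.

We show by induction on $s=|M\setminus M'|$ that intersecting sets $M,M'$ are connected in this graph. Let $2\le s<r$, and take distinct $x,y\in M\setminus M'$. Choose a set containing $x$ but not $y$, and a set containing $y$ but not~$x$. In a common cyclic order for the four sets, we may assume that $M=[0,r)$, $M'=[s,s+r)$ and $0\le x<y<s$. The set $M''$ containing $y$ but not $x$ starts at a position $j$ with $x<j\le y$. So $|M\setminus M''|=j$ and $|M''\setminus M'|=s-j$ are both less than $s$, and induction applies.

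The components of our graph are thus the connected components of the set system. Suppose one of them has no exceptional point and misses some non-exceptional point. Cut the cyclic order of Step~1 at that point. Every set containing the first point of the component also contains the next point, contrary to~\eqref{eq:sep}. So either all components contain exceptional points, or one contains all the non-exceptional points. There are at most $5h+1\le t$ components, and the pair is tame.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:blocks}]
(a) Choose a point $q_i\in H$ common to a vertex of $A_i$ and a vertex of~$B_i$. Block $i$ covers a connected set that contains $q_i$ and no other~$q_j$. All but $3h$ of these points lie in a segment with another such point on each side. For such an $i$, block $i$ lies strictly between the two nearest points $q_j,q_{j'}$, and no block other than $i,j,j'$ enters that interval. So block $i$ has edges to at most two other blocks. By homogeneity this holds for every block.

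(b) By Lemma~\ref{lem:basic}(c), we may assume that every vertex of $B$ is simplicial in $G[A\cup B]$. Then $A\ne B$, as otherwise the pair would be a matching. Adjacent vertices of $B$ are twins, so there are no edges between distinct~$B_i$. Any two vertices of $A$ have a common neighbour in $B$, so $A$ is a clique.

Choose $b_i\in B_i$. At most $h$ of these contain a node. No three lie in one segment off $C$, because a vertex of $A$ from the middle block would meet the outer two and miss the middle one. So at least two lie on $C$. Every vertex of $A$ meets one of them and is grounded. Finally, by Lemma~\ref{lem:basic}(b), the pendant vertices of $B$ have at most $\ell$ traces.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:circle}]
All open pairs are co-matchings. By Lemma~\ref{lem:blocks}(b), none contains a pendant vertex. So $G$ is represented by its arcs, and no arc is all of~$C$. Vertices of one class with nested arcs have equal closed neighbourhoods. Give the vertices of a class that share a closed neighbourhood the arc of one of them. Now distinct arcs in a class are not nested. Order each class cyclically by starting points, with equal arcs consecutive. The end points come in the same order.

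Let $(A,B)$ be open. For $a\in A_i$, the block $B_i$ consists of the arcs of $B$ in the gap of~$a$. It is an interval of $B$, beginning with the first arc that starts after the end of~$a$. As $a$ runs through $A$, this end moves once around~$C$. Hence the $A_i$ are intervals too, in the same cyclic order as the~$B_i$.

Choose an open pair with the least number $d$ of blocks, and let $\Y$ be one of its cyclically ordered twin families. Since the pair is not tame, $\Y$ has no definable Hamiltonian cycle. A \emph{labelling} of a class is a definable map onto $\Y$ whose fibres are intervals, in the cyclic order of~$\Y$.

\smallskip\noindent\emph{Claim. A labelling is constant on the members of any definable partition of its class into at least $d$ intervals.}
Otherwise, by homogeneity, every member meets at least two fibres. It is no longer than a fibre, so it meets exactly two consecutive ones. Distinct members cross distinct boundaries between fibres, so all $d$ boundaries are crossed. Joining two labels when they occur in a common member defines a Hamiltonian cycle on $\Y$, a contradiction.

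\smallskip
By the claim, a labelling of $A$ can be carried across an open pair $(A,B)$, by giving $B_i$ the label of~$A_i$. Start from the class partitioned by $\Y$ and follow a spanning tree of open pairs. This gives a labelling $f_A$ of every class~$A$.

For any open pair $(A,B)$, carry $f_A$ to $B$. By the claim, the result has the same fibres as $f_B$. So the two differ by a definable permutation of $\Y$ that preserves the cyclic order, that is, a rotation. The group generated by all these rotations consists of definable permutations. It cannot contain the rotation by one step, so it has at least two orbits. Every edge of $\Phi$ joins vertices whose labels are in the same orbit. Hence $\Phi$ is disconnected.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:zones}]
Choose a \emph{marker} $x_Y\in Y\setminus K$ in each $Y\in\Y(U)$. The markers are pairwise disjoint. A vertex of $Y\setminus K$ misses all the other markers, and a vertex of $Y\cap K$ meets them all. By Lemma~\ref{lem:basic}(d), $K\cap U$ is a clique. So no edge of $\Psi[U]$ has both ends in~$K$.

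Consider the pendant vertices of $U$ that have a non-neighbour in $K\cap U$. Since $K$ is grounded, those in one chain of Lemma~\ref{lem:basic}(b) have a common non-neighbour in $K\cap U$. So they lie in at most $\ell$ components altogether. Discard these components. Also discard the at most $3h$ components whose marker contains a node, or is first or last among the markers inside a segment.

For a remaining $Y$, let $x^-,x^+$ be the markers next to $x_Y$ in its segment. Let $Z_Y$ be the smallest closed interval containing $x^-$ and $x^+$, and let $Z^\circ$ be the open interval between them. Property (b) is immediate.

For (a), follow paths of $\Psi$ from $x_Y$. We show that vertices outside $K$ stay in $Z^\circ$ and that gaps of vertices in $K$ stay in~$Z_Y$. Let $x\in Y\setminus K$ lie in $Z^\circ$. A neighbour of $x$ in $U\setminus K$ misses $x^-$ and $x^+$, so it lies in~$Z^\circ$.

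Now let $u\in K\cap U$ be a non-neighbour of~$x$. As $Y$ was not discarded, $x$ is grounded, and so $Z_Y\subseteq C$. The gap of $u$ contains $x$ but contains neither $x^-$ nor $x^+$, so it lies in~$Z_Y$. Any other non-neighbour of $u$ in $U$ belongs to $Y\setminus K$ and is grounded too. Its arc lies in the gap of $u$ and misses $x^-$ and $x^+$, so this vertex lies in~$Z^\circ$.

Finally, if $K\cap U\ne\emptyset$, then $Y$ meets $K$ by uniformity, and we have seen that $Z_Y\subseteq C$.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:growth}]
Write $\Y=\Y(U)$. Let $B_i,L_i$ be the $d>t$ blocks of the pair, and call vertices of $B_i$ and $L_i$ \emph{partners}. Call $Y\in\Y$ \emph{typical} if it has a zone. In each of three cases we define the \emph{good} vertices $v\in L$ and a set $\rho(v)\subseteq H$. A good vertex is always required to have a partner in a typical component.

\smallskip\noindent\emph{Case A: the pair is a matching.}
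By Lemma~\ref{lem:blocks}(a), $B$ and $L$ are disjoint from~$K$. A good $v$ must also lie inside a segment. Put $\rho(v)=R_v$. If $K\cap U\ne\emptyset$, this segment contains the zone of a partner and so lies on~$C$.

\smallskip\noindent\emph{Case B: the pair is a co-matching and $B\not\subseteq K$.}
Each $B_i$ is less than a $1/t$ fraction of $B$, and the components meet $B$ equally. So a vertex of $L$ and any other vertex of $L\cup(K\cap U)$ have common neighbours in $B$ in three different components. They are adjacent by Lemma~\ref{lem:basic}(d). Thus $L\subseteq K$, and all $\Psi$-neighbours of $L$ in $U\cup L$ are outside~$K$.

By Lemma~\ref{lem:blocks}(b), the pendant vertices of $B$ are negligible. Hence so are the components with a zone off $C$. We drop these zones and cease to call their components typical. Let $\rho(v)$ be the gap of~$v$.

\smallskip\noindent\emph{Case C: the pair is a co-matching and $B\subseteq K$.}
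A good $v$ must also be grounded. Put $\rho(v)=R_v$. The arc of a good $v$ lies in the gap of a partner, and hence $R_v$ lies in a zone. By Lemma~\ref{lem:blocks}(b), all but a negligible set of components have a zone containing a good vertex. Two of these zones are disjoint, so $L$ is not a clique and $L\cap K=\emptyset$.

\smallskip
In each case, Lemmas~\ref{lem:blocks} and~\ref{lem:zones} show that the atypical components and the vertices of $L$ that are not good are negligible. Also, partners are adjacent in~$\Psi$. It follows that $U\cup L$ is uniform and that the components correspond as stated. It remains to bound the degree.

\smallskip\noindent\emph{Claim. For good $v$, the set $\rho(v)$ meets at most seven zones.}
A zone that meets $\rho(v)$ without being contained in it contains one of its two ends, and there are at most six such zones. So it suffices to show that $\rho(v)$ contains at most one zone. In Case~C this holds because $\rho(v)$ lies in a zone.

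In Cases A and B, suppose that $Z_Y\subseteq\rho(v)$ and $v\in L_i$. Then $Y\cap B\subseteq B_i$. By homogeneity, every set $Y'\cap B$ with $Y'\in\Y$ lies in a block. So the blocks of $B$ are unions of such sets, and there are no edges between distinct blocks. The pair is therefore spread, and
\[
d_0\le d\le|\Y|\le d_0 .
\]
Hence $B_i=Y\cap B$, and $Z_Y$ is the only zone in $\rho(v)$. This proves the claim.

\smallskip
If a good $v$ has a $\Psi$-neighbour in a typical $Y$, then $\rho(v)$ meets $Z_Y$ by Lemma~\ref{lem:zones}(a). If good $v,v'$ are adjacent in $\Psi$, we are in Case A or C, and $\rho(v)$ meets $\rho(v')$.

So suppose that typical $Y,Y'$ are joined by a path as in the lemma, with good inner vertices. Then some connected subset of a segment or of $C$ meets $Z_Y$, $Z_{Y'}$, and at most $14$ zones in all. Zones are not nested, so they are ordered linearly in each segment and cyclically on~$C$. The connected set meets all zones between $Z_Y$ and $Z_{Y'}$, on one side in the cyclic case. Thus there are at most $26$ choices of $Y'$ for a given~$Y$.

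If some component had $27$ neighbours, we could list $27$ witnessing paths as a tuple of at most $108$ vertices. Transfer gives a tuple of the same colour whose end vertices lie in typical components and whose inner vertices are good. Its paths still join one component to $27$ distinct others, a contradiction.
\qed\end{proof}

\section{Additions to Section~\ref{sec:groups}}

\begin{proof}[of Lemma~\ref{lem:recursion}]
Let $\Delta$ be transitive on $W$, with $|W|>1$. The nodes of $W$ have equal depth in one tower, and their lowest common ancestor $p$ is fixed by~$\Delta$. Let $D$ be the set of children of $p$ whose subtrees meet $W$, and put $z=|D|\ge2$. The group $\Delta$ is transitive on $D$, and each of these subtrees contains $|W|/z$ nodes of~$W$. We choose $\Delta'$ as follows.
\begin{enumerate}
\item If $p$ is the root, let $\Delta'$ be the setwise stabiliser of $\lfloor z/2\rfloor$ elements of~$D$. The index is at most~$2^z$.
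\item If $p$ is not the root and $\Delta$ fixes no child of $p$, let $\Delta'$ be the stabiliser of one element of~$D$. The index is~$z$.
\item Otherwise let $\Delta'$ be the kernel of the primitive action on a minimal block system of $D$, with $b\ge2$ blocks. By Theorem~\ref{thm:known}(b,c), the index is~$b^{O(1)}$.
\end{enumerate}
In each case $\Delta'$ is intransitive on $W$, so the recursion has depth $O(N)$. By induction, a call on $W$ has at most $|W|$ times $q$ base calls below it, where $q$ is the largest product of indices along a path of the recursion. We bound this product for each kind of step.

In steps of the first kind, $z\le t$, and the next value of $z$ is at most $\lceil z/2\rceil\le2z/3$. These steps contribute at most~$2^{3t}$. After a step of the second kind, the group fixes a child of~$p$. So the next step of this kind occurs strictly below $p$, on a window of size at most $|W|/z$. These steps contribute at most~$N$. After a step of the third kind, all orbits in $W$ have size at most $|W|/b$. These steps contribute $N^{O(1)}$.

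The subgroups and their cosets are computed by Theorem~\ref{thm:known}(a).
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:sets}]
\emph{Strings.} Let a permutation group act on $\F$ through $\Gamma$, and also on a set~$\Sigma$. Given $s,s':\F\to\Sigma$ and a coset $\Delta\sigma$, consider the condition
\begin{equation}\label{eq:string}
s'(b^g)=s(b)^g\qquad\text{for all }b\in W .
\end{equation}
For a $\Delta$-invariant $W$, the solutions $g\in\Delta\sigma$ form a coset of the group $\{g\in\Delta:s(b^g)=s(b)^g\text{ for all }b\in W\}$. The window recursion computes it. In the intransitive case, it solves $W_1$ and passes the resulting coset to~$W_2$. In the transitive case, it unites the answers. In a base call, $b'=b^g$ is the same for all $g$ in the coset, and it remains to impose $s(b)^g=s'(b')$.

With the trivial action on $\Sigma$, this proves the statement about colourings. It also lets us intersect two cosets of $\Gamma$ in time $2^{O(t)}N^{O(1)}$. Let $\Gamma\times\Gamma$ act on $\F$ through the first coordinate and on $\Sigma=\F$ through the second. Take $s$ and $s'$ to be the identity, and start from the product of the two cosets. Then \eqref{eq:string} with $W=\F$ says that the two coordinates agree, and the base calls are covered by Theorem~\ref{thm:known}(a).

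\smallskip\noindent\emph{The recursion for sets.} Since we can intersect cosets, we may treat each $\Gamma$-orbit of $\Omega$ separately. So assume that $X$ and $X'$ are nonempty and lie in one orbit. For $Z\subseteq\F$, write $x\equiv_Zy$ if some element of $T(x,y)$ fixes $Z$ pointwise. This is an equivalence relation that can be tested in polynomial time. Moreover, $x\equiv_Zy$ holds if and only if $x^g\equiv_{Z^g}y^g$.

Besides $\Delta\sigma$ and $W$, a call now receives the following data:
\begin{itemize}
\item a $\Delta$-invariant set $Z\subseteq\F$;
\item nonempty sets $X_0\subseteq X$ and $X_0'\subseteq X'$, lying in a single class of $\equiv_Z$ and of $\equiv_{Z^\sigma}$, respectively;
\item a coset $M(I,I')$ for all \emph{items} $I,I'$, such that $M(I,I')\cap\Delta\sigma=\{g\in\Delta\sigma:I^g=I'\}$.
\end{itemize}
Here the items $I$ are the classes of $\equiv_{Z\cup W}$ in $X_0$, and the items $I'$ are the classes of $\equiv_{(Z\cup W)^\sigma}$ in~$X'_0$. The call returns $\{g\in\Delta\sigma:X_0^g=X_0'\}$. We start with $\Delta\sigma=\Gamma$, $Z=\emptyset$, $W=\F$, $X_0=X$ and $X'_0=X'$. The items are then singletons, and $M$ is given by~$T$.

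In the transitive case, pass the same data to each subcoset and unite the answers.

In the intransitive case, consider every class $J$ of $\equiv_{Z\cup W_1}$ in $X_0$ and every class $J'$ of $\equiv_{(Z\cup W_1)^\sigma}$ in~$X_0'$. For each pair $J,J'$, make a call with the coset $\Delta\sigma$, the window $W_2$, and the data $Z\cup W_1,J,J'$. Its items are among the current items. The answers are the cosets $M(J,J')$ needed for one final call, with the coset $\Delta\sigma$, the window $W_1$, and the data $Z,X_0,X_0'$.

\smallskip\noindent\emph{Base calls.} Let $W=\{w\}$ and fix $x_0\in X_0$. We try every $x_0'\in X_0'$, work within $\Delta\sigma\cap T(x_0,x_0')$, and unite the answers. For an item $I$ of $X_0$, put
\[
S(I)=\{w^g:\ g\in\Gamma\text{ fixes $Z$ pointwise and maps some }x\in I\text{ to }x_0\}.
\]
This set can be computed from the cosets $T(x,x_0)$. It is nonempty because $x\equiv_Zx_0$.

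Distinct items have disjoint sets $S(I)$. Indeed, suppose that $g_1,g_2$ fix $Z$ pointwise, map $x_1,x_2$ to $x_0$, and satisfy $w^{g_1}=w^{g_2}$. Then $g_1g_2^{-1}$ fixes $Z\cup\{w\}$ pointwise and maps $x_1$ to $x_2$, so these lie in one item.

Define $S'(I')$ in the same way from $w^\sigma$, $Z^\sigma$ and~$x_0'$. Put $s(b)=I$ for $b\in S(I)$, and $s(b)=\emptyset$ if there is no such item. Define $s'$ similarly. The values are subsets of $\Omega$, on which $\Gamma$ acts.

If $g\in\Delta\sigma\cap T(x_0,x_0')$ maps $X_0$ onto $X_0'$, it maps items to items, and conjugation by $g$ shows that $S(I)^g=S'(I^g)$. So $g$ satisfies \eqref{eq:string} on all of~$\F$. Conversely, since the sets $S(I)$ and $S'(I')$ are nonempty, \eqref{eq:string} implies that $g$ maps the items of $X_0$ onto those of~$X_0'$. We therefore solve this string problem. Each of its base calls is trivial or is an intersection with some $M(I,I')$.

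\smallskip\noindent\emph{Running time.} Give a call the weight $(\text{number of items of }X_0)\cdot(\text{number of items of }X'_0)$. In the intransitive case, the calls on $W_2$ have total weight equal to that of their parent, and the call on $W_1$ has at most that weight. In the transitive case, each call has the weight of its parent. The cosets and windows do not depend on the items. So every node of the window recursion receives total weight at most $m^2$, and hence at most $m^2$ calls. A base call runs at most $m$ string recursions, whose base calls are coset intersections. By Lemma~\ref{lem:recursion}, the total time is $2^{O(t)}(N+m)^{O(1)}$.
\qed\end{proof}

\end{document}
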